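\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Random and Expected Hilberg Exponents: \\
  A Short Proof by Data Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Hilberg exponents describe the power-law growth of the mutual
  information between adjacent blocks of a stationary process. Using
  Kolmogorov complexity, D\k{e}bowski proved that the random
  exponents of an ergodic source over a finite alphabet are almost
  surely constant, and he bounded them on both sides in terms of the
  expected exponents. We give a short elementary proof. It needs only
  the Markov inequality, the Borel-Cantelli lemma, and a pointwise
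  data processing inequality that is verified by a single summation.
  The same argument covers countable alphabets, yields the bounds
  without ergodicity, and turns the lower bound into an equality of
  the random and expected exponents whenever that bound is positive.
  As an application, we find the random exponents of the modified
  Santa Fe processes.
\end{abstract}

\section{Preliminaries and results}
\label{secResults}

Hilberg's conjecture \cite{Hilberg90,CrutchfieldFeldman03} predicts a
power law for the information that a long passage of text shares with
the passage following it. For a stationary source, this information
can be measured along a single realization or on average.
D\k{e}bowski \cite{Debowski15} attached growth exponents to both
versions and related them by a theorem which he viewed as a
second-order counterpart of the Shannon-McMillan-Breiman theorem. The
aim of this paper is to prove that theorem directly.

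We work in the following setting:
\begin{enumerate}
\item The alphabet $\mathbb{X}$ is countable, $X_j$ are the coordinates
  on $\mathbb{X}^{\mathbb{Z}}$, and $X_j^l=(X_j,\ldots,X_l)$. The shift
  $T$ is given by $X_j\circ T=X_{j+1}$. Probabilities and expectations
  refer to a stationary measure $Q$. We say that a statement holds
  \emph{eventually} if, almost surely, it holds for all but finitely
  many values of its index.
\item For a discrete variable $U$, symbol $Q(U)$ denotes the
  probability of the value that $U$ has taken. Logarithms are binary.
  The pointwise mutual information is
  \begin{align*}
    i(U;V)=\log\frac{Q(U,V)}{Q(U)Q(V)},
    \qquad
    I(n)=i(X_{-n+1}^0;X_1^n).
  \end{align*}
\item Whenever the mean or the variance of $I(n)$ appears, we assume
  $\E I(n)^2<\infty$ for all $n$, which is automatic for a finite
  alphabet. We put
  \begin{align*}
    M(n)=\E I(n),
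    \qquad
    R(n)=\frac{\Var I(n)}{M(n)}.
  \end{align*}
  Being the Shannon mutual information between the blocks, $M(n)$ is
  nonnegative and nondecreasing. If $M(n)=0$ then the blocks are
  independent, so $\Var I(n)=0$, and we set $R(n)=0$.
\end{enumerate}

\begin{definition}[Hilberg exponents \cite{Debowski15}]
  Let $\log^+x=\log(1+\max\{x,0\})$. For a real sequence $a$, write
  \begin{align*}
    h^+[a]=\limsup_{n\to\infty}\frac{\log^+a(n)}{\log n},
    \qquad
    h^-[a]=\liminf_{n\to\infty}\frac{\log^+a(n)}{\log n}.
  \end{align*}
  The random Hilberg exponents are $\gamma^\pm=h^\pm[I]$ and the
  expected ones are $\delta^\pm=h^\pm[M]$. We also put
  $\epsilon=h^+[R]$.
\end{definition}

A formula containing $\pm$ stands for two formulas, one with the upper
signs and one with the lower signs. The main theorem of
\cite{Debowski15} is the following.

\begin{theorem}[D\k{e}bowski]
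  \label{theoOriginal}
  Let $Q$ be ergodic and let $\mathbb{X}$ be finite. Then $\gamma^\pm$
  are almost surely constant and satisfy $\gamma^\pm\le\delta^\pm$
  almost surely. If $\delta^->0$ then also
  $\gamma^\pm\ge\delta^\pm-\epsilon$ almost surely.
\end{theorem}

Our argument gives somewhat more at no extra cost.

\begin{theorem}
  \label{theoMain}
  Let $Q$ be stationary and let $\mathbb{X}$ be countable.
  \begin{enumerate}
  \item[(i)] If $Q$ is ergodic then $\gamma^\pm\in[0,\infty]$ are
    almost surely constant.
  \item[(ii)] If $\E I(n)^2<\infty$ for all $n$ then, almost surely,
    \begin{align*}
      \gamma^\pm\le\delta^\pm\le\max\{\gamma^\pm,\epsilon\}.
    \end{align*}
  \end{enumerate}
\end{theorem}

In particular, whenever the lower bound $\delta^\pm-\epsilon$ of
Theorem \ref{theoOriginal} is positive, we have
$\gamma^\pm=\delta^\pm$ almost surely.

The obstacle in proving such results is that $I(n)$ can be negative
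and need not increase with $n$. The proof in \cite{Debowski15}
therefore replaces it with algorithmic mutual information relative to
an oracle for $Q$, which is nearly monotone by the chain rule for
prefix-free Kolmogorov complexity. The lower bounds are reached
through a further pair of ``inverse'' exponents. Finally, each of
$\gamma^\pm$, $\delta^\pm$, and $\epsilon$ is carried back to $Q$ by
coding estimates. We need none of these steps, because pointwise
mutual information itself eventually obeys the data processing
inequality up to an error of $2\log n$. This one fact gives
near-monotonicity when applied to nested blocks, and shift invariance
of the exponents when applied to blocks that overlap in one symbol.

Several ideas are borrowed. The plan of deriving constancy from shift
invariance, and of applying the Borel-Cantelli lemma along powers of
two, comes from \cite{Debowski15}. D\k{e}bowski later developed this
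plan for general random sequences, see \cite[Appendix C]{Debowski18}
and \cite[Section 8.1]{Debowski21}, the latter as summarized in
\cite[Section 5]{Debowski23}. In that theory, the upper exponent of a
sequence $(J_n)$ on an ergodic system is constant and, under a
variance condition, equal to the expected exponent. It assumes,
however, that $J_{n+1}\ge J_n\ge 0$ and $J_{n+1}\ge J_n\circ T$, which
may fail for $J_n=I(n)$. Bounding a likelihood ratio by the Markov
inequality is the device of Barron \cite[Theorem 3.1]{Barron85} and of
Algoet and Cover \cite{AlgoetCover88}. Data processing for information
densities is familiar from the work of Verd\'u and Han
\cite{VerduHan94}, and an algorithmic version with exponential moments
can be found in \cite[Section 3.1]{Gacs21}. Thus we claim no novelty
for Lemmas \ref{lemMarkov} and \ref{lemProcessing} as such. Our
contribution is to show that they suffice for the whole theorem.

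Section \ref{secProcessing} contains the two lemmas. Theorems
\ref{theoMain} and \ref{theoOriginal} are proved in Section
\ref{secExponents}. Section \ref{secSantaFe}, which is not needed for
those proofs, treats the Santa Fe processes.

\section{Pointwise data processing}
\label{secProcessing}

All almost sure estimates in this paper come from the following
standard remark.

\begin{lemma}
  \label{lemMarkov}
  If variables $W_n\ge 0$ are integrable then $W_n\le n^2\E W_n$
  eventually.
\end{lemma}
\begin{proof}
  The Markov inequality gives $Q(W_n>n^2\E W_n)\le n^{-2}$, so the
  Borel-Cantelli lemma applies.
\end{proof}

We use it first to show that discarding data can hardly raise the
pointwise mutual information.

\begin{lemma}
  \label{lemProcessing}
  Let $U_n$ and $V_n$ be discrete variables, and let $U'_n=f_n(U_n)$
  and $V'_n=g_n(V_n)$. Then
  \begin{align}
    \label{Moment}
    \E 2^{\,i(U'_n;V'_n)-i(U_n;V_n)}\le 1
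  \end{align}
  and, eventually,
  \begin{align}
    \label{Processing}
    i(U'_n;V'_n)\le i(U_n;V_n)+2\log n.
  \end{align}
\end{lemma}
\begin{proof}
  Fix $n$. For values $u,v$ of $U_n,V_n$, write $u'=f_n(u)$ and
  $v'=g_n(v)$. The expectation in (\ref{Moment}) equals
  \begin{align*}
    \sum_{u,v:\,Q(u,v)>0} Q(u)Q(v)\,\frac{Q(u',v')}{Q(u')Q(v')}
    \le\sum_{u',v'}Q(u',v')=1,
  \end{align*}
  since the weights $Q(u)Q(v)$ of the pairs with a given image
  $(u',v')$ add up to at most $Q(u')Q(v')$. Lemma \ref{lemMarkov} now
  gives (\ref{Processing}).
\end{proof}

We may take $U'_n$ and $V'_n$ constant, so both claims remain true
with $0$ in place of $i(U'_n;V'_n)$.

\section{Random and expected exponents}
\label{secExponents}

To pass from sequences to their exponents we use one rule. If
$1\le c(n)=n^{o(1)}$ then
\begin{align}
  \label{Rule}
  a(n)\le c(n)b(n)+d(n)\text{ for large $n$}
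  \implies
  h^\pm[a]\le\max\{h^\pm[b],h^+[d]\}.
\end{align}
Indeed, the premise gives
$\log^+a\le\log(2c)+\max\{\log^+b,\log^+d\}$. The rule is equally
valid when $n$ runs only over powers of two. The next lemma shows that
this restriction is harmless.

\begin{lemma}
  \label{lemDyadic}
  Restricting $n$ to powers of two changes neither $\delta^\pm$ nor,
  almost surely, $\gamma^\pm$.
\end{lemma}
\begin{proof}
  Let $k=\lfloor\log n\rfloor$. By (\ref{Processing}), eventually in
  $n$,
  \begin{align*}
    I(2^k)\le I(n)+2\log n,
    \qquad
    I(n)\le I(2^{k+1})+2\log n.
  \end{align*}
  By (\ref{Rule}), $\gamma^\pm$ lies between the exponents $h^\pm$ of
  the sequences $n\mapsto I(2^k)$ and $n\mapsto I(2^{k+1})$. Since
  $k/\log n\to 1$, both are equal to the exponent $h^\pm$ of $I$ along
  powers of two. The same reasoning applies to
  $M(2^k)\le M(n)\le M(2^{k+1})$.
\end{proof}

We are ready for the main argument.

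\begin{proof}[Proof of Theorem \ref{theoMain}]
  (i) By (\ref{Processing}), eventually,
  \begin{align*}
    I(n)&\le i(X_{-n+1}^1;X_1^{n+2})+2\log n,
    \\
    0&\le i(X_1;X_2^{n+2})+2\log n.
  \end{align*}
  When we add these inequalities, $Q(X_1^{n+2})$ cancels and we obtain
  \begin{align*}
    I(n)\le
    \log\frac{Q(X_{-n+1}^{n+2})}{Q(X_{-n+1}^1)\,Q(X_2^{n+2})}
    -\log Q(X_1)+4\log n.
  \end{align*}
  By stationarity, the first term on the right is $I(n+1)\circ T$. The
  second is almost surely finite and does not depend on $n$. Hence
  (\ref{Rule}) gives $\gamma^\pm\le\gamma^\pm\circ T$ almost surely.
  So, for each real $t$, the event $A=\{\gamma^\pm>t\}$ is contained
  in $T^{-1}A$ up to a null set. As $Q(A)=Q(T^{-1}A)$, the two events
  differ by a null set, and ergodicity forces $Q(A)\in\{0,1\}$.
  Therefore $\gamma^\pm$ is almost surely constant.

  (ii) By Lemma \ref{lemDyadic}, we may let $n=2^k$ run over powers of
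  two. We apply Lemma \ref{lemMarkov} twice, with $k$ as the index.
  First, the variable $I(n)+2^{-I(n)}$ is nonnegative, and its mean is
  at most $M(n)+1$ by (\ref{Moment}). Thus, eventually,
  \begin{align}
    \label{Upper}
    I(n)\le k^2M(n)+k^2.
  \end{align}
  Second, the variable $(M(n)-I(n))^2$ has mean $M(n)R(n)$. Thus,
  eventually,
  $M(n)-I(n)\le k\sqrt{M(n)R(n)}\le\frac12M(n)+\frac12k^2R(n)$, that
  is,
  \begin{align}
    \label{Lower}
    M(n)\le 2I(n)+k^2R(n).
  \end{align}
  Since $k^2=n^{o(1)}$, the upper exponents of $k^2$ and $k^2R(n)$ are
  zero and at most $\epsilon$, respectively. So rule (\ref{Rule})
  turns (\ref{Upper}) into $\gamma^\pm\le\delta^\pm$ and (\ref{Lower})
  into $\delta^\pm\le\max\{\gamma^\pm,\epsilon\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoOriginal}]
  For a finite alphabet, $I(n)$ takes finitely many values, so both
  parts of Theorem \ref{theoMain} apply. Exponents $\delta^\pm$ are
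  finite because $M(n)\le n\log|\mathbb{X}|$. It remains to note that
  $\max\{\gamma^\pm,\epsilon\}\le\gamma^\pm+\epsilon$.
\end{proof}

\section{Exponents for Santa Fe sources}
\label{secSantaFe}

We close with sources that need the wider scope of Theorem
\ref{theoMain}. Let $(K_t)_{t\in\mathbb{Z}}$ be IID variables taking
value $j\in\mathbb{N}$ with probability $p_j$, and let
$(Z_j)_{j\in\mathbb{N}}$ be IID fair bits independent of them. For
fixed numbers $a_j\in\{0,1\}$, put
\begin{align}
  \label{SantaFe}
  X_t=(K_t,a_{K_t}Z_{K_t}).
\end{align}
For $p_j\propto j^{-1/\beta}$, where $\beta\in(0,1)$, the choice
$a_j=1$ gives the Santa Fe process of \cite{Debowski11}, whose four
exponents equal $\beta$ \cite[Section 4]{Debowski15}. The same section
exhibits a choice of $a_j$ for which $\delta^+=\beta$ and
$\delta^-=0$, and leaves the random exponents of this modified process
undetermined. They are given by the following result.

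\begin{theorem}
  For every process (\ref{SantaFe}), we have $\epsilon=0$ and
  $\gamma^\pm=\delta^\pm$ almost surely.
\end{theorem}
\begin{proof}
  Let $A_j$ be the event that $j$ occurs in $K_1^n$, and let $B_j$ be
  the event that it occurs both in $K_{-n+1}^0$ and in $K_1^n$. We
  have $-\log Q(X_1^n)=-\log Q(K_1^n)+\sum_j a_j\mathbf{1}_{A_j}$, and
  likewise for the other blocks. Hence, as in \cite{Debowski15},
  \begin{align*}
    I(n)=\sum_j a_j\mathbf{1}_{B_j}\le n.
  \end{align*}
  It is classical that the events $A_j$ are negatively correlated,
  cf.\ \cite{DubhashiRanjan98}. Namely, for $j\neq l$,
  \begin{align*}
    Q(A_j\cap A_l)-Q(A_j)Q(A_l)
    =(1-p_j-p_l)^n-(1-p_j)^n(1-p_l)^n\le 0.
  \end{align*}
  Since $K_{-n+1}^0$ is an independent copy of $K_1^n$, we get
  \begin{align*}
    Q(B_j\cap B_l)=Q(A_j\cap A_l)^2\le Q(A_j)^2Q(A_l)^2=Q(B_j)Q(B_l).
  \end{align*}
  Therefore $\E I(n)^2\le M(n)+M(n)^2$, so $R(n)\le 1$ and
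  $\epsilon=0$. Theorem \ref{theoMain}(ii) completes the proof.
\end{proof}

In particular, the modified process of \cite{Debowski15} has
$\gamma^+=\beta$ and $\gamma^-=0$ almost surely.

\begin{thebibliography}{99}

\bibitem{Hilberg90}
W.~Hilberg, ``Der bekannte Grenzwert der redundanzfreien Information
in Texten --- eine Fehlinterpretation der Shannonschen Experimente?''
\emph{Frequenz}, vol.~44, pp.~243--248, 1990.

\bibitem{CrutchfieldFeldman03}
J.~P. Crutchfield and D.~P. Feldman, ``Regularities unseen, randomness
observed: Levels of entropy convergence,'' \emph{Chaos}, vol.~13,
pp.~25--54, 2003.

\bibitem{Debowski15}
{\L}.~D\k{e}bowski, ``Hilberg exponents: New measures of long memory
in the process,'' \emph{IEEE Trans. Inform. Theory}, vol.~61,
pp.~5716--5726, 2015. arXiv:1403.1757.

\bibitem{Debowski18}
{\L}.~D\k{e}bowski, ``Is natural language a perigraphic process? The
theorem about facts and words revisited,'' \emph{Entropy}, vol.~20,
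article 85, 2018. arXiv:1706.04432.

\bibitem{Debowski21}
{\L}.~D\k{e}bowski, \emph{Information Theory Meets Power Laws:
Stochastic Processes and Language Models}. Wiley, 2021.

\bibitem{Debowski23}
{\L}.~D\k{e}bowski, ``Repetition and recurrence times: Dual statements
and summable mixing rates,'' arXiv:2306.14703.

\bibitem{Barron85}
A.~R. Barron, ``Logically smooth density estimation,'' Ph.D.
dissertation, Stanford University, 1985.

\bibitem{AlgoetCover88}
P.~H. Algoet and T.~M. Cover, ``A sandwich proof of the
Shannon-McMillan-Breiman theorem,'' \emph{Ann. Probab.}, vol.~16,
pp.~899--909, 1988.

\bibitem{VerduHan94}
S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,''
\emph{IEEE Trans. Inform. Theory}, vol.~40, pp.~1147--1157, 1994.

\bibitem{Gacs21}
P.~G\'acs, ``Lecture notes on descriptional complexity and
randomness,'' arXiv:2105.04704.

\bibitem{Debowski11}
{\L}.~D\k{e}bowski, ``On the vocabulary of grammar-based codes and the
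logical consistency of texts,'' \emph{IEEE Trans. Inform. Theory},
vol.~57, pp.~4589--4599, 2011.

\bibitem{DubhashiRanjan98}
D.~Dubhashi and D.~Ranjan, ``Balls and bins: A study in negative
dependence,'' \emph{Random Structures Algorithms}, vol.~13,
pp.~99--124, 1998.

\end{thebibliography}

\end{document}
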